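\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Int}{\mathcal I}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Dec}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Flows of restricted general linear groups]{Universal minimal flows
of restricted general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

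\begin{abstract}
For a separable symmetrically normed ideal $\Sy$ of operators on a Hilbert
space, let $G(\Sy)$ be the Polish group of all invertible operators $g$
with $g^\ast g-I\in\Sy$. We determine the universal minimal flow of this
group for every $\Sy$ other than the trace class: it is the Samuel
compactification of the orbit of the Volterra nest. The flow is metrizable
if and only if $\Sy$ is not contained in the Macaev ideal, and it is then
the space of all maximal chains of positive contractions, a Hilbert cube.
We also show that the Fredholm general linear group is not amenable in the
norm topology, and that Shale's restricted general linear group is a
connected Polish group whose universal minimal flow has a comeagre orbit
without being metrizable.
\end{abstract}

\maketitle

\section{Introduction}

A {\it flow} of a topological group $G$ is a non-empty compact Hausdorff
space on which $G$ acts continuously. Among the minimal flows there is a
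largest one, the {\it universal minimal flow} $M(G)$. The group is
{\it amenable} when all its flows carry invariant probability measures,
and {\it extremely amenable} when $M(G)$ is a point.

For many groups that are not locally compact, $M(G)$ can be written down.
Pestov \cite{P98} did this for the orientation-preserving homeomorphisms
of the circle. For the homeomorphism group of the Cantor set, Glasner and
Weiss \cite{GW} obtained a space of maximal chains of closed sets, an
object introduced by Uspenskij \cite{U}. Automorphism groups of countable
structures are treated in \cite{KPT}. Computing $M(G)$ for concrete
infinite-dimensional groups has since been a standing problem; see
\cite{P06}.

Among the classical groups of operators \cite{H72}, those of compact type
have been studied closely. De la Harpe \cite{H73} proved that the Fredholm
unitary group is amenable. Gromov and Milman \cite{GM} derived from
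concentration of measure that the unitary group with the strong topology
is extremely amenable. Recent work covers the trace-class special unitary
group \cite{CSUY} and the direct limit topologies \cite{CGL}.

Less is known in the non-compact type. The rank one case, the isometry
group of the infinite-dimensional hyperbolic space, was treated by
Duchesne \cite{Du}. In infinite rank there are Iwasawa decompositions
\cite{Be}, but we know of no computation of a universal minimal flow. Nor
have we found an answer to the first question that arises: is
$GL(\infty)=\bigcup_n GL(n)$ amenable in the operator norm? We do not know
whether this case of the problem has been singled out in print. The
obstruction to amenability of $GL(n)$ is the flag manifold \cite{Fu}, but
in infinite dimensions flags do not form a compact space, because a weak
limit of projections need not be a projection.

This article solves the problem for the general linear groups. Let $\Sy$
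be a separable symmetrically normed ideal, and let $G(\Sy)$ be the Polish
group of invertible operators $g$ with $g^\ast g-I\in\Sy$. For the
Hilbert--Schmidt ideal over the reals this is Shale's restricted general
linear group \cite{Sh}, the group of linear symmetries of the Gaussian
measure class. For the ideal of all compact operators it consists of the
invertible operators that are unitary in the Calkin algebra.

We let $G(\Sy)$ act on the operator interval $0\leq A\leq I$ by fractional
linear maps, and show that the maximal chains of this interval form a
minimal strongly proximal flow $\Ch$ (Theorem \ref{boundary}). In
particular $GL(\infty)$ is not amenable in the operator norm.

If $\Sy$ is not the trace class, we prove that $M(G(\Sy))$ is the Samuel
compactification of $G(\Sy)/B$, where $B$ is the stabilizer of the Volterra
nest (Theorem \ref{umf}). It is an almost one-to-one extension of $\Ch$
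and has a comeagre orbit. The method of describing $M(G)$ by a coset space
is that of \cite{P98,MNT,Z}. The fixed points it requires come from
concentration of measure on the unitary group, and from a stabilization
theorem of Odell, Rosenthal and Schlumprecht \cite{ORS}.

Finally, we show that $M(G(\Sy))$ is metrizable exactly when $\Sy$ is not
contained in the Macaev ideal, and that it then equals $\Ch$ (Theorem
\ref{metrizable}). So the flow is a Hilbert cube for the compact operators,
and is non-metrizable for every Schatten class with $p<\infty$. The first
Polish groups having a non-metrizable universal minimal flow with a
comeagre orbit were found by Kwiatkowska \cite{Kw}. They are totally
disconnected, whereas the present examples are connected. The two sides of
our dichotomy correspond to two known phenomena for nests: the
factorization theory of Gohberg and Krein \cite{GK2}, and the similarity
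theory of Andersen, Larson and Davidson \cite{An,La,Da}.

\section{Chains of positive contractions}

In this section we construct the flow $\Ch$ and show that it carries no
invariant measure.

\subsection{Ideals and groups}

Throughout, $H=L^2(0,1)$ over $\F=\R$ or $\C$, and $\one$ is the constant
function. We write $U$ for the unitary (orthogonal) group of $H$ with the
strong topology. The letter $E$ denotes a non-zero finite-dimensional
subspace, and $A_E$ is the compression of an operator $A$ to $E$.

By an {\it ideal} $\Sy$ we mean the completion of the finite rank
operators in a norm $\norm x_\Sy=\Phi(s_1(x),s_2(x),\ldots)$. Here
$s_m(x)$ are the singular values and $\Phi$ is a symmetric norming
function with $\Phi(1,0,\ldots)=1$; see \cite{GK1}, Chapter III. The same
formula defines $\norm x_\Sy$ for a finite rank operator on any real or
complex Hilbert space. One has
\[\norm x\leq\norm x_\Sy\leq\norm x_1,\qquad
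\norm{axb}_\Sy\leq\norm a\,\norm x_\Sy\norm b,\]
and the {\it dominance property}: $\norm x_\Sy\leq\norm y_\Sy$ if
$\sum_{m\leq q}s_m(x)\leq\sum_{m\leq q}s_m(y)$ for all $q$.

Examples are the Schatten classes $\Sy_p$, the compact operators
$\Sy_\infty$, and the {\it Macaev ideal} $\Sy_\omega$, whose norm is
\[\norm x_\omega=\sum_{m\geq1}s_m(x)/m.\]
The latter contains every $\Sy_p$ with $p<\infty$, but not $\Sy_\infty$.

\begin{lemma}\label{flat}
Let $\Sy\neq\Sy_1$. For all $M,\e>0$ there is $\eta>0$ such that
$\norm x_1\leq M$ and $\norm x\leq\eta$ imply $\norm x_\Sy\leq\e$.
\end{lemma}

\begin{proof}
Put $\phi_q=\Phi(1/q,\ldots,1/q,0,\ldots)$, with $q$ non-zero entries. By
dominance, $\phi_q$ is non-increasing, and
$\norm x_\Sy\geq\phi_q\norm x_1$ if $x$ has rank at most $q$. As
$\Sy\neq\Sy_1$, it follows that $\phi_q\to0$. If $\norm x_1\leq M$ and
$\norm x\leq M/q$, dominance gives $\norm x_\Sy\leq M\phi_q$.
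\end{proof}

Write $\kappa(g)=g^\ast g-I$ and
\[G=G(\Sy)=\{g\in GL(H)\colon\kappa(g)\in\Sy\}.\]
Give $G$ the coarsest topology for which $\kappa\colon G\to\Sy$ and the
maps $g\mapsto g\xi$, $\xi\in H$, are continuous. Polar decomposition
identifies $G$ with the product of $U$ and an open convex set of
self-adjoint elements of $\Sy$, so $G$ is Polish and connected. It also
shows that if $g_m\to g$, then $g_m^\ast$, $g_m^{-1}$ and $(g_m^{-1})^\ast$
converge strongly, with bounded norms. Finite rank operators being dense
in $\Sy$, the identities
\begin{equation}\label{cocycle}
\kappa(gh)=h^\ast\kappa(g)h+\kappa(h),\qquad
\kappa(g^{-1})=-(g^{-1})^\ast\kappa(g)g^{-1}
\end{equation}
now show that $G$ is a topological group. The sets
\[V(E,\e)=\{g\in G\colon\norm{(g-I)\vert_E}<\e,\
\norm{\kappa(g)}_\Sy<\e\}\]
form a base at the identity. The group $GL(\infty)$, formed with respect
to any orthonormal basis, is dense in $G$.

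\subsection{The space of chains}

Let $\Int=\{A\colon0\leq A\leq I\}$. With the weak operator topology this
is a compact metrizable space. If $k$ is self-adjoint and $I+k\geq cI$,
$0<c\leq1$, then $I+A^{1/2}kA^{1/2}\geq cI$ for $A\in\Int$, and we put
\[T_k(A)=A^{1/2}(I+A^{1/2}kA^{1/2})^{-1}A^{1/2}=A(I+kA)^{-1}.\]

\begin{lemma}\label{action}
The formula $g\cdot A=g\,T_{\kappa(g)}(A)\,g^\ast$ defines a continuous
order-preserving action of $G$ on $\Int$. If $P$ is a projection, then
$g\cdot P$ is the projection onto $gPH$.
\end{lemma}

\begin{proof}
An invertible $A\in\Int$ has the form $(I+X)^{-1}$ with $X\geq0$, and then
\begin{equation}\label{congruence}
g\cdot A=g(g^\ast g+X)^{-1}g^\ast=
\bigl(I+(g^{-1})^\ast Xg^{-1}\bigr)^{-1}.
\end{equation}
This is an order-preserving action on the invertible elements of $\Int$.
Since $T_k$ is norm continuous, approximating $A$ by $(A+\e I)/(1+\e)$
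gives the same on all of $\Int$. For a projection $P$, the operator
$T_{\kappa(g)}(P)$ is the inverse of $Pg^\ast gP$ on $PH$ and vanishes on
the complement, which proves the last statement.

Suppose $k$ has finite rank, with range projection $R$. Then
\[\langle T_k(A)\xi,\zeta\rangle=\langle A\xi,\zeta\rangle-
\langle k(I+RARk)^{-1}RA\xi,RA\zeta\rangle,\]
a continuous function of finitely many matrix coefficients of $A$. If
$I+k$ and $I+k'$ are both at least $cI$, then
$\norm{T_k(A)-T_{k'}(A)}\leq c^{-2}\norm{k-k'}$ for all $A$. Hence
$T_k(A)$ is weakly continuous jointly in $A$ and in the compact operator
$k$. As $g\mapsto g^\ast$ is strongly continuous on $G$, the action is
continuous.
\end{proof}

A {\it chain} will mean a closed, connected, linearly ordered subset of
$\Int$ containing $0$ and $I$. Because $\Int$ is convex, these are exactly
its maximal linearly ordered subsets. Let $\Ch$ be the set of all chains
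with the Vietoris topology. Its uniform structure is given by the
pseudometrics $\rho_E$, where $\rho_E(C,C')$ is the Hausdorff distance, in
the operator norm, between $\{A_E\colon A\in C\}$ and
$\{A_E\colon A\in C'\}$.

\begin{lemma}
The space $\Ch$ is a flow of $G$, homeomorphic to the Hilbert cube.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_i)_{i\geq1}$ and let
$\varphi(A)=\sum2^{-i}\langle Ae_i,e_i\rangle$. This function is
continuous and strictly increasing on $\Int$, so it maps each chain
homeomorphically onto $[0,1]$. Conversely, let $t\mapsto A(t)\in\Int$ be
increasing with $\varphi(A(t))=t$. Then $\langle A(t)e_i,e_j\rangle$ is
Lipschitz in $t$ with constant $2^{(i+j)/2}$, and the range of the map is
a chain. By the Arzel\`a--Ascoli theorem these maps form a metrizable
compact set under uniform weak convergence, and passing to the range is a
continuous bijection onto $\Ch$. The set is convex and
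infinite-dimensional, so it is a Hilbert cube by Keller's theorem
\cite{BP}. Finally, $G$ acts continuously on the closed subsets of $\Int$
and preserves $\Ch$, by Lemma \ref{action}.
\end{proof}

Two chains are of special importance. One is the {\it scalar chain}
$C_\ast=\{tI\colon0\leq t\leq1\}$. The other is the {\it Volterra nest}
$C_0=\{P_t\colon0\leq t\leq1\}$, where $P_t$ is multiplication by the
indicator of $[0,t]$.

\begin{lemma}\label{three}
\begin{enumerate}
\item The only chain fixed by $U$ is $C_\ast$.
\item The closure of $GC_\ast$ contains $C_0$.
\item The set $UC_0$ is dense in $\Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ belong to a $U$-invariant chain and let $u\in U$, $u^2=I$. The
operators $A$ and $uAu$ are comparable and are interchanged by $u$, so
they are equal. Hence $A$ is scalar.

(2) Let $E$ be spanned by the normalized indicators $\chi_1,\ldots,\chi_n$
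of the intervals $[(j-1)/n,j/n]$. Put $a\chi_j=\lambda^{-j}\chi_j$, and
$a=I$ on $E^\perp$. By \eqref{congruence}, the compression of $aC_\ast$ to
$E$ consists of the matrices $\diag(1/(1+s\lambda^{2j}))_j$,
$0\leq s\leq\infty$. As $\lambda\to\infty$, this set converges to the set
of all matrices $\diag(1,\ldots,1,\theta,0,\ldots,0)$, $0\leq\theta\leq1$,
which is the compression of $C_0$. Subspaces $E$ of this form suffice to
define the topology.

(3) Given $C$, $E$ and $\e$, choose $0=A_0\leq\dots\leq A_n=I$ in $C$ so
that the operators $S_j=(A_j-A_{j-1})_E$ have norm at most $\e$. Take
isometries $\iota_j$ of $E$ into $(P_{j/n}-P_{(j-1)/n})H$. Then
$\sum\iota_jS_j^{1/2}$ is an isometry of $E$ into $H$; extend it to a
unitary $u^\ast$. We have $(uP_{j/n}u^\ast)_E=(A_j)_E$ for all $j$, and
therefore $\rho_E(uC_0,C)\leq\e$.
\end{proof}

\subsection{Non-amenability}

The Haar measures of the subgroups $SO(n)$, respectively $SU(n)$,
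concentrate in $U$, which makes $U$ a L\'evy group \cite{GM}. We use two
consequences of this, due to Gromov and Milman \cite{GM} and to Glasner,
Tsirelson and Weiss \cite{GTW}, respectively.

\begin{theorem}\label{levy}
Every flow of a L\'evy group has a fixed point. On a metrizable flow of a
Polish L\'evy group, every invariant probability measure is supported by
the fixed points. \qed
\end{theorem}

A flow is {\it strongly proximal} if the orbit closure of each probability
measure contains a point mass.

\begin{theorem}\label{boundary}
For every ideal $\Sy$, the flow $\Ch$ of $G(\Sy)$ is minimal and strongly
proximal.
\end{theorem}

\begin{proof}
Every subflow contains a $U$-fixed point, so by Lemma \ref{three} it
contains $C_\ast$, then $C_0$, and then all of $\Ch$. If $\mu$ is a
probability measure on $\Ch$, the closure of $U\mu$ contains a
$U$-invariant measure. By Theorem \ref{levy} and Lemma \ref{three}(1), it
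is the point mass at $C_\ast$.
\end{proof}

\begin{corollary}
The following groups are not amenable: $G(\Sy)$, the Banach--Lie group
$GL(H)\cap(I+\Sy)$, and $GL(\infty)$ with the operator norm topology.
\end{corollary}

\begin{proof}
Each maps continuously onto a dense subgroup of $G(\Sy_\infty)$, and a
non-trivial minimal strongly proximal flow has no invariant measure.
\end{proof}

\section{The universal minimal flow}

Let $B$ be the stabilizer of $C_0$ in $G$. Give $G/B$ the uniform
structure with basic entourages $\{(gB,g'B)\colon g'\in VgB\}$, where $V$
is a neighbourhood of the identity, and let $S(G/B)$ be its Samuel
compactification. This is a flow of $G$. For every $B$-fixed point $x$ of
a flow $X$, the map $gB\mapsto gx$ extends to a continuous equivariant map
$S(G/B)\to X$; see \cite{P06}, Chapter 6. In particular there is a factor
map $\pi\colon S(G/B)\to\Ch$.

This section is devoted to the following theorem.

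\begin{theorem}\label{umf}
If $\Sy\neq\Sy_1$, then $S(G/B)$ is the universal minimal flow of
$G=G(\Sy)$. The fibre $\pi^{-1}(C_0)$ is a single point, the orbit $G/B$
is comeagre, and the flow is strongly proximal.
\end{theorem}

\subsection{The stabilizer of the Volterra nest}

A {\it decomposition} is a sequence $\Dec=(Q_1,\ldots,Q_n)$ of orthogonal
projections with sum $I$. An operator $b$ is {\it unitriangular} for
$\Dec$ if $Q_i(b-I)Q_j=0$ whenever $i\geq j$. Let $N(\Dec)$ be the group
of those unitriangular $b$ for which $b-I$ has finite rank.

Let $g\in G$ and $k=\kappa(g)$. Block Gaussian elimination gives
$I+k=b^\ast(I+h)b$, with $b$ unitriangular and with the Schur complements
as the diagonal blocks of $I+h$. Thus, for some $u\in U$,
\begin{equation}\label{iwasawa}
g=u(I+h)^{1/2}b,\qquad
h=\sum_jQ_j\bigl(k-k\,T_k(Q_1+\dots+Q_{j-1})\,k\bigr)Q_j.
\end{equation}
If $k$ has finite rank, then $b\in N(\Dec)$.

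A partition $0=t_0<\dots<t_n=1$ determines the decomposition
$Q_j=P_{t_j}-P_{t_{j-1}}$. The corresponding groups $N(\Dec)$ increase
under refinement. Their union $N$ is a group fixing every $P_t$.

\begin{lemma}\label{approx}
If $\Sy\neq\Sy_1$, then $G=VUN$ for every neighbourhood $V$ of the
identity.
\end{lemma}

\begin{proof}
By density, and since $V$ is arbitrary, it suffices to consider $g$ for
which $k=\kappa(g)$ has finite rank. Let $R$ be the range projection of
$k$, and apply \eqref{iwasawa} to a partition of $[0,1]$. The $j$-th block
of $h$ has the form $Q_jRm_jRQ_j$, where $\norm{m_j}\leq M$ and $M$
depends only on $g$. Hence
\[\norm h_1\leq M\Tr R,\qquad\norm h\leq M\max_j\Tr(RQ_j).\]
The last quantity tends to zero with the mesh of the partition, and by
Lemma \ref{flat} so does $\norm h_\Sy$. Now $g=vub$ with
$v=u(I+h)^{1/2}u^\ast$, and
$\norm{v-I}\leq\norm{\kappa(v)}_\Sy=\norm h_\Sy$.
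\end{proof}

Let $W\subset U$ be the group of operators
\[(wf)(t)=\psi(t)\sqrt{\gamma'(t)}\,f(\gamma(t)),\]
where $\psi$ is measurable, $\abs\psi=1$, and $\gamma$ is an increasing
piecewise linear homeomorphism of $[0,1]$. Since
$wP_tw^\ast=P_{\gamma^{-1}(t)}$, the group $W$ normalizes $N$, and $WN$ is
a subgroup of $B$. The orbit $W\one$ consists of the unit vectors whose
modulus is a strictly positive step function. It is dense in the unit
sphere.

\begin{lemma}\label{local}
Let $\Sy\neq\Sy_1$. If $g_mC_0\to C_0$, there are $b_m\in WN$ with
$g_mb_m\to I$. Consequently $WN$ is dense in $B$, and $gB\mapsto gC_0$ is
a homeomorphism of $G/B$ onto $GC_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx} we may assume that $g_m=u_m$ is unitary. Multiplying
$u_m$ on the right by an element of $W$, we may also assume that
$u_m\one\to\one$. Fix $t$. Every weak cluster point $A$ of
$u_mP_tu_m^\ast$ lies in $C_0$ and satisfies $\langle A\one,\one\rangle=t$,
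so $A=P_t$. Hence the projections $u_mP_tu_m^\ast$ converge to $P_t$
weakly, and therefore strongly. It follows that
\[u_mP_t\one=(u_mP_tu_m^\ast)u_m\one\to P_t\one.\]
The vectors $P_t\one$ span a dense subspace, so $u_m\to I$. Density of
$WN$ in $B$ is the case of a constant sequence.
\end{proof}

\subsection{Fixed points}

The next lemma carries Theorem \ref{levy} over from $U$ to $N$. It uses
the classical degeneration of the conjugates of a maximal compact subgroup
to a horospherical subgroup.

\begin{lemma}\label{nfixed}
Every flow $X$ of $G$ has a point fixed by $N$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat a finite subset of $N$. There is an
orthonormal system $f_1,\ldots,f_m$ such that each of its elements has the
form $\exp y$, where $y$ is strictly upper triangular in this system and
vanishes on the orthogonal complement. Put $a_\lambda f_i=\lambda^{-i}f_i$,
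and $a_\lambda=I$ on the complement. Let
\[y_\lambda=a_\lambda^{-1}ya_\lambda,\qquad
u_\lambda=\exp(y_\lambda-y_\lambda^\ast)\in U.\]
The entries of $a_\lambda y_\lambda^\ast a_\lambda^{-1}$ are
$\overline{y_{ij}}\lambda^{2(i-j)}$ with $i<j$. So
$a_\lambda u_\lambda a_\lambda^{-1}\to\exp y$ in $G$ as
$\lambda\to\infty$.

By Theorem \ref{levy} there is a $U$-fixed point $x\in X$. The element
$a_\lambda u_\lambda a_\lambda^{-1}$ fixes $a_\lambda x$. Hence every
cluster point of $a_\lambda x$ is fixed by all the elements $\exp y$.
\end{proof}

For $W$ we need the second stabilization principle of Odell, Rosenthal and
Schlumprecht \cite{ORS}, in the Euclidean case.

\begin{theorem}\label{ors}
For all $q,L,\e>0$, with $q$ an integer, there is $n$ with the following
property. If $F\colon\ell_2^n\to\R$ is $L$-Lipschitz, there is a
normalized block basis $y_1,\ldots,y_q$ of the unit vector basis such that
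$F$ oscillates by less than $\e$ on the unit sphere of its span. \qed
\end{theorem}

The following is in essence a restatement of this theorem.

\begin{lemma}\label{wfixed}
Every flow $X$ of $W$ has a fixed point.
\end{lemma}

\begin{proof}
If $\F=\C$, the multiplication operators form a normal subgroup of $W$,
which is extremely amenable \cite{Gl}. Passing to its fixed points reduces
the claim to $\F=\R$, which we now assume.

If $w_m\one\to\one$, then $\gamma_m'\to1$ in $L^1$, so $\gamma_m$ tends
uniformly to the identity and
$w_mP_t\one=P_{\gamma_m^{-1}(t)}w_m\one\to P_t\one$. Thus $w_m\to I$.

Fix $x_0\in X$, a continuous map $f\colon X\to\R^r$, elements
$w_0=I,w_1,\ldots,w_s$ of $W$, and $\e>0$. By the preceding paragraph,
$F(w\one)=f(w^{-1}x_0)$ is well defined and uniformly continuous on
$W\one$, and so it extends to the unit sphere. Choose $\delta$ such that
$F$ varies by at most $\e$ over distances at most $2\delta$. Choose $q$
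such that each $w_i\one$ is within $\delta$ of a unit vector in the span
of $\chi_1,\ldots,\chi_q$, the normalized indicators of the intervals
$[(j-1)/q,j/q]$.

Approximate the coordinates of $F$ uniformly by Lipschitz functions, and
apply Theorem \ref{ors} to them one after another, starting from the
normalized indicators of a fine partition. We obtain unit vectors
$y_1,\ldots,y_q$, supported on successive intervals, such that $F$
oscillates by at most $\e$ on the unit sphere $\Sigma$ of their span.

If $\xi,\zeta$ are unit vectors and $\norm{P_a\xi}=\norm{P_b\zeta}$, then
\[\norm{P_a\xi-P_b\zeta}\leq\norm{\xi-\zeta}+(2\norm{\xi-\zeta})^{1/2},\]
because $\norm{(P_a-P_b)\zeta}^2=
\bigl\lvert\norm{P_a\zeta}^2-\norm{P_a\xi}^2\bigr\rvert$.
Apply this to $\xi=w\one$ and $\zeta=q^{-1/2}\sum y_j$, noting that
$wP_{j/q}\one$ has the form $P_a\xi$. It shows that, when $w\one$ is close
enough to $\zeta$, we have $\norm{w\chi_j-y_j}\leq\delta/\sqrt q$ for all
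$j$. Then every $ww_i\one$ is within $2\delta$ of $\Sigma$. So the point
$x=w^{-1}x_0$ satisfies $\abs{f(w_i^{-1}x)-f(x)}\leq3\e$ for all $i$. As
$f$, the $w_i$ and $\e$ were arbitrary, compactness gives a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{umf}]
In any flow of $G$, the $N$-fixed points form a flow of $W$ by Lemma
\ref{nfixed}. By Lemmas \ref{wfixed} and \ref{local}, there is a $B$-fixed
point. Hence $S(G/B)$ maps equivariantly into every flow.

Let $x_0=B$ be the base point, and let $\pi(x)=C_0$. Write
$x=\lim g_\alpha x_0$. Then $g_\alpha C_0\to C_0$, so $g_\alpha x_0\to x_0$
by Lemma \ref{local}. Thus $\pi^{-1}(C_0)=\{x_0\}$. Every subflow of
$S(G/B)$ projects onto $\Ch$ by Theorem \ref{boundary}, and so contains
$x_0$. Therefore $S(G/B)$ is minimal, and it is the universal minimal
flow.

The orbit $GC_0$ is homeomorphic to the Polish space $G/B$, so it is a
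$G_\delta$ in $\Ch$. Its preimage $Gx_0$ is then a dense $G_\delta$.
Finally, by Theorem \ref{boundary}, the orbit closure of a probability
measure on $S(G/B)$ contains a measure projecting to the point mass at
$C_0$. This must be the point mass at $x_0$.
\end{proof}

\section{Metrizability and the Macaev ideal}

We now decide when $\pi$ is an isomorphism.

\begin{theorem}\label{metrizable}
For an ideal $\Sy$ the following are equivalent.
\begin{enumerate}
\item The universal minimal flow of $G(\Sy)$ is $\Ch$.
\item The universal minimal flow of $G(\Sy)$ is metrizable.
\item $\Sy$ is not contained in $\Sy_\omega$.
\end{enumerate}
\end{theorem}

\subsection{Ideals not contained in $\Sy_\omega$}

In this subsection $\Sy\not\subseteq\Sy_\omega$. Then $\Sy\neq\Sy_1$, and
$\norm x_\omega/\norm x_\Sy$ is unbounded on finite rank operators.

We first show that a unitriangular matrix can be almost unitary and yet
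turn a well spread vector through a right angle. The kernel used for this
is the classical example showing that triangular truncation is unbounded;
compare \cite{GK2}, Chapter III.

\begin{lemma}\label{turn}
For every integer $r\geq1$ and $\eta>0$ there is $\delta>0$ with the
following property. Let $\xi=(\xi_1,\ldots,\xi_n)$ be a unit vector of
$(\R^r)^n$ with $\abs{\xi_j}^2\leq\delta$ for all $j$. Then there is a
complex upper unitriangular $n\times n$ matrix $b$ such that
\[\norm{b^\ast b-I}_\Sy\leq\eta,\qquad
\norm{(b\otimes I_r)\xi-i\xi}\leq\eta.\]
\end{lemma}

\begin{proof}
First let $r=1$ and all $\xi_j>0$. Given $0<\theta<1$, choose
$s_1\geq\dots\geq s_q\geq0$ with $\Phi(s)\leq\theta$ and
$\sum s_m/m=2\pi$. On the complex space $L^2(0,1)$ put
\[(Kf)(t)=\int_t^1\sum_{m=1}^qs_me^{2\pi im(\tau-t)}f(\tau)\,d\tau.\]
The operator $K+K^\ast$ is diagonal in the Fourier basis, with eigenvalues
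$s_m$ and $0$. Hence $\norm{K+K^\ast}_\Sy\leq\theta$. Moreover
\[(K\one)(t)=\sum_ms_m\frac{e^{-2\pi imt}-1}{2\pi im}
=i+\sum_m\frac{s_m}{2\pi im}e^{-2\pi imt},\]
so $\norm{K\one-i\one}\leq s_1\leq\theta$.

Cut $[0,1]$ into successive intervals of lengths $\xi_j^2$, and identify
the standard basis of $\C^n$ with their normalized indicators. Then $\xi$
corresponds to $\one$. The compression of $K$ to $\C^n$ is $Y+D$, where
$Y$ is strictly upper triangular and $D$ is diagonal with
$\abs{D_{jj}}\leq\xi_j^2\sum s_m$. By Lemma \ref{flat},
$\norm D_\Sy\leq\theta$ if $\delta$ is small enough. Then
\[\norm{Y+Y^\ast}_\Sy\leq3\theta,\qquad\norm{Y\xi-i\xi}\leq2\theta.\]
For $b(t)=\exp(tY)$ we have
\[\frac d{dt}\,b^\ast b=b^\ast(Y+Y^\ast)b,\qquad
\frac d{dt}\,e^{-it}b\xi=e^{-it}b\,(Y\xi-i\xi).\]
The first identity gives $\norm{b(t)}^2\leq e^{3\theta t}$ for $t\geq0$.
Integrating both over $[0,\pi/2]$, we see that for $b=b(\pi/2)$ the
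quantities $\norm{b^\ast b-I}_\Sy$ and $\norm{b\xi-i\xi}$ are at most an
absolute constant times $\theta$. This settles the first case.

In general, assume $\eta\leq1$ and put $\eta'=\eta/7$. Choose an
$\eta'$-net $z_1,\ldots,z_L$ in the unit sphere of $\R^r$. Divide the
indices with $\xi_j\neq0$ into classes $J_1,\ldots,J_L$, so that
$\xi_j/\abs{\xi_j}$ is within $\eta'$ of $z_l$ for $j\in J_l$. Discard the
classes with $\sum_{j\in J_l}\abs{\xi_j}^2<\eta'^2/L$. Put
$\xi'_j=\abs{\xi_j}z_l$ if $j$ lies in a remaining class $J_l$, and
$\xi_j'=0$ otherwise. Then $\norm{\xi-\xi'}\leq2\eta'$.

For a remaining class, the normalization of $(\abs{\xi_j})_{j\in J_l}$ has
squared entries at most $\delta L/\eta'^2$. If $\delta$ is small, the
first case applies to it with $\eta'/L$ in place of $\eta$. Let $b$ be the
direct sum of the resulting matrices and of the identity on all other
indices. It is upper unitriangular, $\norm{b^\ast b-I}_\Sy\leq\eta'$, and
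$\norm{(b\otimes I_r)\xi'-i\xi'}\leq\eta'$. Since $\norm b\leq2$, we get
$\norm{(b\otimes I_r)\xi-i\xi}\leq7\eta'$.
\end{proof}

\begin{lemma}\label{block}
For every $V=V(E,\e)$ there is $\delta>0$ with the following property. Let
$\Dec$ be a decomposition into projections of infinite rank with
$\norm{(Q_j)_E}\leq\delta$ for all $j$. Then every unitary $u$ commuting
with all $Q_j$ belongs to $VN(\Dec)$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_d$ be an orthonormal basis of $E$. Fix
$0<\eta<\min\{1,\e/(6d)\}$, and take $\delta$ from Lemma \ref{turn} with
$r=2d^2$.

Choose isometries $\alpha_j\colon\F^d\to Q_jH$ whose ranges contain
$Q_jE$, and put $\beta_j=u^{-1}\alpha_j$. Choose isometries
$\sigma_j\colon\F^d\to Q_jH$ with ranges orthogonal to those of $\alpha_j$
and $\beta_j$. Their direct sums are isometries
$\alpha,\beta,\sigma\colon(\F^d)^n\to H$. Let $\xi_j\in\R^r$ list the real
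and imaginary parts of the coordinates of the vectors
$d^{-1/2}\alpha_j^\ast e_l$, $l\leq d$. Then
$\abs{\xi_j}^2=d^{-1}\Tr(Q_j)_E\leq\delta$ and $\norm\xi=1$. Let
$b=b'+ib''$ be given by Lemma \ref{turn}, with $b',b''$ real.

Define $b_1$ on the direct sum of the ranges of $\alpha$ and $\sigma$ by
the matrix
\[\begin{pmatrix}b'&-b''\\ b''&b'\end{pmatrix}\otimes I_d,\]
and as the identity on the complement. Then $b_1\in N(\Dec)$. The non-zero
singular values of $\kappa(b_1)$ are those of $b^\ast b-I$, each repeated
$2d$ times. Hence $\norm{\kappa(b_1)}_\Sy\leq2d\eta$ and
$\norm{b_1}^2\leq2$. As $\xi$ is real,
\[\sum_l\norm{b_1e_l-\sigma\alpha^\ast e_l}^2
=d\,\bigl(\norm{(b'\otimes I_r)\xi}^2+\norm{(b''\otimes I_r)\xi-\xi}^2\bigr)
\leq d\eta^2.\]
Define $b_2$ in the same way with $(\sigma,\beta)$ in place of
$(\alpha,\sigma)$. It sends $\sigma\alpha^\ast e_l$ to
$\beta\alpha^\ast e_l=u^{-1}e_l$ up to the same error. Therefore, using
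\eqref{cocycle},
\[\norm{(ub_2b_1-I)\vert_E}\leq3\sqrt d\,\eta<\e,\qquad
\norm{\kappa(ub_2b_1)}_\Sy\leq6d\eta<\e.\]
So $ub_2b_1\in V$.
\end{proof}

\begin{proposition}\label{uniform}
If $\Sy\not\subseteq\Sy_\omega$, the map $gB\mapsto gC_0$ is a uniform
isomorphism of $G/B$ onto a dense subspace of $\Ch$.
\end{proposition}

\begin{proof}
The map is uniformly continuous and has dense image. Given $V=V(E,\e)$, we
find $\eta>0$ such that $\rho_E(gC_0,g'C_0)<\eta$ implies $g'\in V^4gB$.
By Lemma \ref{approx}, it is enough to show that $u'\in V^2uB$ for
unitaries $u,u'$ with $\rho_E(uC_0,u'C_0)<\eta$.

Let $d=\dim E$, take $\delta$ from Lemma \ref{block}, and fix an integer
$n\geq d/\delta$. Choose $\eta$ with $2n\eta<\min\{1,\e^2\}$. There are
$0=t_0<\dots<t_n=1$ with $\Tr(uP_{t_j}u^\ast)_E=jd/n$. Choose $t'_j$, with
$t_0'=0$ and $t_n'=1$, such that
\[\norm{(u'P_{t'_j}u'^\ast)_E-(uP_{t_j}u^\ast)_E}<\eta.\]
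Comparing traces shows that the $t'_j$ are strictly increasing. After
multiplying $u'$ on the right by an element of $W$, we may assume
$t'_j=t_j$.

Put $Q_j=u(P_{t_j}-P_{t_{j-1}})u^\ast$ and $S_j=(Q_j)_E$, and define
$Q_j'$, $S'_j$ from $u'$ in the same way. Then $\norm{S_j}\leq\delta$ and
$\norm{S_j-S'_j}\leq2\eta$, whence
$\norm{S_j^{1/2}-(S_j')^{1/2}}\leq\sqrt{2\eta}$. Write
\[Q_j\vert_E=\iota_jS_j^{1/2},\qquad Q'_j\vert_E=\iota'_j(S'_j)^{1/2},\]
with isometries $\iota_j\colon E\to Q_jH$ and $\iota'_j\colon E\to Q_j'H$.
All the projections have infinite rank, so there is $v\in U$ with
$vQ_jv^\ast=Q'_j$ and $v\iota_j=\iota'_j$ for all $j$. For a unit vector
$e\in E$,
\[\norm{ve-e}^2=\sum_j\norm{(S_j^{1/2}-(S'_j)^{1/2})e}^2\leq2n\eta<\e^2.\]
Thus $v\in V$. The unitary $v^{-1}u'u^{-1}$ commutes with every $Q_j$, so
by Lemma \ref{block} it lies in $VN(\Dec)\subseteq VuNu^{-1}$. Hence
$u'\in V^2uN$.
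\end{proof}

\subsection{Ideals contained in $\Sy_\omega$}

For a decomposition $\Dec$ put $\Delta(x)=\sum_{i<j}Q_ixQ_j$. Macaev's
theorem (\cite{Ma}; see \cite{GK2}, Chapter III) states that
\begin{equation}\label{macaev}
\norm{\Delta(x)}\leq c_0\norm x_\omega,\qquad x\in\Sy_\omega,
\end{equation}
with an absolute constant $c_0$. The first step of the next proof is the
usual estimate for triangular factorization near the identity, as in
\cite{GK2}, Chapter IV.

\begin{proposition}\label{discrete}
For $\Sy=\Sy_\omega$, the space $G/B$ contains an infinite uniformly
discrete subset.
\end{proposition}

\begin{proof}
Let $E$ be spanned by two orthonormal vectors $e,e'$. Let $v\in V(E,\e)$,
where $\e<\min\{1,1/(2c_0)\}$ is small, and let $k=\kappa(v)$. All
constants implied by $O(\e)$ below are absolute.

For an arbitrary decomposition $\Dec$, write $v=u(I+h)^{1/2}b$ as in
\eqref{iwasawa}, and let $b^{-1}=I+x$. The operator
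$(I+k)(I+x)=b^\ast(I+h)$ is block lower triangular, so
$x=-\Delta(k(I+x))$. By \eqref{macaev}, $\norm x\leq c_0\e(1+\norm x)$,
whence $\norm x\leq2c_0\e$. As $h=\kappa(v(I+x))$, also $\norm h=O(\e)$,
and so $\norm{u-v}=O(\e)$. Thus $u$ moves $e$ and $e'$ by $O(\e)$. By
Lemma \ref{action}, $v\cdot P=uPu^\ast$ for every partial sum
$P=Q_1+\dots+Q_j$.

For a chain $C$ consisting of projections, put
\[\nu_m(C)=\sup\sum_{j=1}^m\abs{\langle(A_j-A_{j-1})e,e'\rangle},\]
the supremum being over $0=A_0\leq\dots\leq A_m=I$ in $C$. Apply the
preceding paragraph with $Q_j=A_j-A_{j-1}$. By the Cauchy--Schwarz
inequality,
\[\sum_j\abs{\langle Q_ju^\ast e,u^\ast e'\rangle}\leq
\sum_j\abs{\langle Q_je,e'\rangle}+\norm{u^\ast e-e}+\norm{u^\ast e'-e'}.\]
We may therefore fix $\e$ so that
\begin{equation}\label{variation}
\nu_m(vC)\leq\nu_m(C)+1/4
\end{equation}
for all $m$, all chains $C$ of projections, and all $v\in V=V(E,\e)$.

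For $l\geq1$ let $r_l$ be the Rademacher function, equal to $1$ and $-1$
alternately on the dyadic intervals of length $2^{-l}$. Choose $u_l\in U$
with $u_l\one=e$ and $u_lr_l=e'$. Then $\nu_{2^l}(u_lC_0)=1$. On the other
hand, the integral of $r_{l'}$ over any interval has modulus at most
$2^{-l'}$, so $\nu_{2^l}(u_{l'}C_0)\leq1/2$ for $l'>l$. By
\eqref{variation}, $u_l\notin Vu_{l'}B$ whenever $l'>l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metrizable}]
Assume (3). By Proposition \ref{uniform}, $G/B$ is precompact with
completion $\Ch$. So $S(G/B)=\Ch$, and Theorem \ref{umf} gives (1).
Clearly (1) implies (2).

Now let $\Sy\subseteq\Sy_\omega$. By Theorem \ref{umf} and Proposition
\ref{discrete}, $M(G(\Sy_\omega))$ contains a copy of $\beta\mathbb N$ and
is not metrizable. The inclusion of ideals is continuous by the closed
graph theorem, so $G(\Sy)$ maps continuously onto a dense subgroup of
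$G(\Sy_\omega)$. Hence $M(G(\Sy_\omega))$ is a minimal flow of $G(\Sy)$,
and so a continuous image of $M(G(\Sy))$. Thus (2) fails.
\end{proof}

\begin{corollary}
The universal minimal flow of $G(\Sy_\infty)$ is the Hilbert cube $\Ch$.
For $1<p<\infty$, and in particular for Shale's group, $G(\Sy_p)$ is a
connected Polish group whose universal minimal flow is non-metrizable and
has a comeagre orbit. \qed
\end{corollary}

\begin{remark}
The trace class has to be excluded from Theorem \ref{umf}. The map
$g\mapsto\log\det(g^\ast g)$ is a continuous homomorphism of $G(\Sy_1)$
onto $\R$, so this group acts transitively on a circle by rotations, and
its universal minimal flow is not strongly proximal. We have shown that
the flow is non-metrizable, but we have not identified it.
\end{remark}

\end{document}
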